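# Certifying bipartite probes for quantum metrology from their average performance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a bipartite probe whose $N$-dimensional subsystem is driven by a random Hamiltonian of known spectrum. Farace *et al.* computed the average skew information of such a probe in closed form. We show that this average controls the whole distribution of the performance, with constants that depend neither on the state nor on the reference system, and that the same holds for the quantum Fisher information. For every spectrum, the ratio of performance to average is dominated in convex order by one explicit random variable. For equally spaced levels, this ratio falls below $y<1$ with probability at most $(ye^{1-y})^{N/2}$, and for $N\ge3$ the mean Cramér–Rao error exceeds the inverse mean Fisher information by at most a factor $N/(N-2)$. We also find the variance in closed form in all dimensions, determine its sharp bound relative to the average, and prove the boundary conjectured for two qubits.

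## I. Introduction

Quantum metrology asks how accurately a parameter can be read off a quantum system [1]. A probe is prepared, a Hamiltonian $H$ imprints the parameter on it, and a measurement follows. For a large number $n$ of repetitions the smallest mean square error is $1/(nF)$, where $F$ is the quantum Fisher information (QFI) [2]. In the black-box version of the task, $H$ acts on one part of a bipartite probe. Only its spectrum is known at the preparation stage, and its eigenbasis is disclosed before the measurement.

The performance in the least favourable eigenbasis is measured by the local quantum uncertainty (LQU) [3], the interferometric power [4] and the discriminating strength [5]. All three vanish on probes without discord. Farace, De Pasquale, Adesso and Giovannetti [6] instead averaged the Wigner–Yanase skew information [7] over the eigenbasis. They obtained a closed formula for this average skew information (AvSk) in all dimensions, proportional to a quantity of Luo, Fu and Oh [8]. They treated fluctuations only for two qubits, through an unsimplified Weingarten sum and a numerically supported conjecture.

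An average alone is a weak guarantee. It could be produced by a small set of favourable Hamiltonians, and Jensen's inequality bounds the mean error only from below. This raises the following question: if only the average performance of a probe is known, what can be promised for the Hamiltonian that actually occurs?

Later work extended the first moment to metric-adjusted skew informations, which include the QFI, and to other averaging schemes [9–11]. The closest results on fluctuations are those of Oszmaniec *et al.* [12]. They proved concentration of the QFI over isospectral states, which is our problem without a reference system, with general bounds that depend on the spectrum of the state. Typicality of skew-information coherence [13] and probability laws of uncertainties [14] have been obtained for particular ensembles of random states. To our knowledge, no earlier result controls the relative fluctuations, or the mean error in terms of the average, uniformly over all probes.

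In this paper we obtain such bounds. The main step is an exact decomposition: the normalized performance of any probe is a convex combination of identically distributed random variables, whose law does not depend on the probe. Mixed, entangled and arbitrarily noisy probes are therefore all covered at once.

The paper is organized as follows. Sec. II puts the skew information and the QFI in a common form. Sec. III proves the main comparison, and Sec. IV derives tail bounds from the spectrum. Secs. V and VI treat the variance, in general and for a qubit. Sec. VII gives the metrological consequences and Sec. VIII concludes. Technical steps are in the Appendices.

## II. Skew information over local observables with fixed spectrum

Let $\rho$ be a state on $\mathcal H_A\otimes\mathcal H_B$, where $\dim\mathcal H_A=N\ge2$ and $\mathcal H_B$ has any finite dimension. Let $H=U\Lambda U^\dagger$ act on $A$, with $U$ Haar distributed. Shifts of the spectrum play no role, so we take $\mathrm{Tr}\Lambda=0$ and $\Lambda\neq0$. Degeneracies are allowed.

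Write $\rho=\sum_ip_i|\psi_i\rangle\langle\psi_i|$ in a complete eigenbasis and set

$$J(\rho,H)=\sum_{i,j}\Big(\frac{p_i+p_j}{2}-k_{ij}\Big)\,|\langle\psi_i|H\otimes\mathbb I|\psi_j\rangle|^2 .\tag{1}$$

The choice $k_{ij}=\sqrt{p_ip_j}$ gives the skew information $I$. The choice $k_{ij}=2p_ip_j/(p_i+p_j)$, with $0/0=0$, gives $F/4$. **All statements about $J$ hold for both choices.**

Both matrices $k$ have diagonal $k_{ii}=p_i$. Both are positive semidefinite, the second because it equals $2\int_0^\infty p_ie^{-tp_i}\,p_je^{-tp_j}dt$. Hence $k_{ij}=\sum_sf_{si}f_{sj}$ with real $f_{si}$, and the bracket in Eq. (1) is $\frac12\sum_s(f_{si}-f_{sj})^2$. In terms of the Hilbert–Schmidt norm,

$$J=\tfrac12\sum_s\|[R_s,H\otimes\mathbb I]\|_2^2,\qquad R_s=\sum_if_{si}|\psi_i\rangle\langle\psi_i| .$$

Expand each $R_s$ in an orthonormal basis of Hermitian operators on $B$, and remove the trace part of each coefficient, which commutes with $H$. This gives

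$$J(\rho,H)=\frac12\sum_a\|[X_a,H]\|_2^2 ,\tag{2}$$

where the $X_a$ are finitely many traceless Hermitian operators on $A$ that do not depend on $H$.

If $X$ is traceless with eigenvalues $x_i$, then in its eigenbasis

$$\tfrac12\|[X,H]\|_2^2=\sum_{i<j}(x_i-x_j)^2|H_{ij}|^2,\qquad \sum_{i<j}(x_i-x_j)^2=N\,\mathrm{Tr}X^2 .\tag{3}$$

The twirling identity [6] gives $\mathbb E|H_{ij}|^2=\mathrm{Tr}\Lambda^2/(N^2-1)$ for $i\ne j$. Therefore

$$\mathcal J:=\mathbb EJ=\frac{N\,\mathrm{Tr}\Lambda^2}{N^2-1}\,g,\qquad g=\sum_a\mathrm{Tr}X_a^2 .\tag{4}$$

For the skew information $Ng=N-\mathrm{Tr}_B[(\mathrm{Tr}_A\sqrt\rho)^2]$, and Eq. (4) is the formula of Ref. [6] for the AvSk, which we denote by $\mathcal I$.

The AvSk vanishes only on the states $\mathbb I/N\otimes\rho_B$ [6]. Since $I\le F/4\le2I$ [15], the same holds for $\mathbb EF$. These states have $J\equiv0$. For every other probe we define the normalized performance

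$$Y=J(\rho,H)/\mathcal J,\qquad \mathbb EY=1 .$$

## III. Properties of the distribution of the skew information

We compare $Y$ with the product of two independent variables of unit mean.

The first describes a pure product probe. Fix a basis $|0\rangle,\dots,|N-1\rangle$ of $A$ and let $h=(H_{j0})_{j=1}^{N-1}$. For the probe $|0\rangle\langle0|\otimes\rho_B$, the quantity $J$ is the variance of $H$ in $|0\rangle$, which equals $|h|^2$. Its normalized performance is

$$V=(N+1)\,|h|^2/\mathrm{Tr}\Lambda^2 .\tag{5}$$

The second depends only on $N$. Let $u$ be the vector with $N-1$ entries and sum $N$ given by $(2,\dots,2,0,\dots,0)$ for even $N$ and by $(2,\dots,2,1,0,\dots,0)$ for odd $N$. Let $\xi\in\mathbb C^{N-1}$ be a standard complex Gaussian vector, with $\mathbb E|\xi_j|^2=1$, independent of $H$. Define

$$W=\frac{N-1}{N}\,\frac{\sum_ju_j|\xi_j|^2}{|\xi|^2}.\tag{6}$$

**Property 1 (main result) –** For every probe, every spectrum and every convex function $\phi:[0,\infty)\to(-\infty,+\infty]$,

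$$\mathbb E\,\phi(Y)\le\mathbb E\,\phi(VW).\tag{7}$$

To prove this, consider weights on the edges of the complete graph with $N$ vertices. Call a *star* a weighting that places the entries of $u$, in any order, on the $N-1$ edges at one vertex, and zero elsewhere. We claim that for any real $x_i$, the weighting $(x_i-x_j)^2$ is a non-negative combination of stars.

By Farkas' lemma it suffices to show the following: if real numbers $c_{ij}=c_{ji}$ have non-negative scalar product with every star, then $\sum_{i<j}c_{ij}(x_i-x_j)^2\ge0$. (Positivity criteria of a similar type occur in the Bochner technique [16].)

The permutations of $u$ are exactly the vertices of the polytope $\{v\in[0,2]^{N-1}:\sum_jv_j=N\}$. The hypothesis therefore gives

$$\sum_{j\ne i}c_{ij}v_j\ge0\quad\text{whenever }0\le v_j\le2\text{ and }\sum_{j\ne i}v_j=N.\tag{8}$$

The quadratic form in question is $x^TLx$, where $(Lx)_i=\sum_{j\neq i}c_{ij}(x_i-x_j)$. The matrix $L$ is symmetric and annihilates constant vectors. Suppose that $Lb=\mu b$ with $\mu<0$ and $b\ne0$, so that $\sum_jb_j=0$. Rescale $b$ so that an entry of largest modulus is $b_i=1$. The numbers $v_j=1-b_j$, $j\ne i$, then lie in $[0,2]$ and sum to $N$. By Eq. (8), $\mu=(Lb)_i\ge0$, a contradiction. This proves the claim.

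Now apply the claim to the eigenvalues of each $X_a$ in Eqs. (2) and (3). We obtain

$$Y=\sum_et_eZ_e,\qquad Z_e=\frac{N^2-1}{N\,\mathrm{Tr}\Lambda^2}\sum_{j=1}^{N-1}u_j\,|\langle e_j|H|e_0\rangle|^2 .\tag{9}$$

Here $e$ runs over finitely many ordered orthonormal bases of $A$, and neither the bases nor the weights $t_e\ge0$ depend on $H$. Since $\mathbb EZ_e=\mathbb EY=1$, the weights sum to one.

By Haar invariance all the $Z_e$ have the same law. The law of $h$ is invariant under $U(N-1)$, so $h$ is distributed as $|h|\,\xi/|\xi|$, and this common law is that of $VW$. Averaging $\phi(Y)\le\sum_et_e\phi(Z_e)$ gives Eq. (7). ∎

For a qubit $W=1$, and pure product probes attain equality for every $\phi$. To control $W$ in general, note that it is independent of $|\xi|$. The product $T=W|\xi|^2/(N-1)=\sum_ju_j|\xi_j|^2/N$ satisfies

$$\mathbb Ee^{sT}=\prod_j\Big(1-\frac{su_j}N\Big)^{-1}\le\Big(1-\frac{2s}N\Big)^{-N/2},\qquad s<\frac N2 .\tag{10}$$

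For even $N$ this is an equality. For odd $N$ we used $(1-s/N)^2\ge1-2s/N$.

**Property 2 –** For $N\ge3$ and every spectrum,

$$\mathbb E[1/V]\le\sup_\rho\mathbb E[1/Y]\le\frac N{N-1}\,\mathbb E[1/V].\tag{11}$$

These quantities are finite if and only if no eigenvalue of $\Lambda$ has multiplicity $N-1$.

The first inequality holds because $V$ is itself the performance of a probe. For the second, integrate Eq. (10) over $s<0$ to get $\mathbb E[1/T]\le N/(N-2)$. Since $\mathbb E|\xi|^{-2}=1/(N-2)$, this means $\mathbb E[1/W]\le N/(N-1)$. Now use Property 1 with $\phi(y)=1/y$.

For the last statement, let the distinct eigenvalues $\lambda_c$ have multiplicities $n_c$, smallest gap $\gamma$ and range $w$. Let $P_c$ be the weight of $|0\rangle$ in the $c$-th eigenspace of $H$. The variance $|h|^2$ equals $\sum_{c<c'}P_cP_{c'}(\lambda_c-\lambda_{c'})^2$ and is at most $\langle0|(H-\lambda_c)^2|0\rangle$ for each $c$. Hence

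$$\tfrac12\gamma^2\min_c(1-P_c)\le|h|^2\le w^2\min_c(1-P_c).\tag{12}$$

The variable $1-P_c$ has the law $\mathrm{Beta}(N-n_c,n_c)$. Its inverse is integrable exactly when $N-n_c\ge2$. ∎

## IV. Dependence of the distribution on the spectrum

Write $\mathcal P(y)$ for $\Pr[Y\le y]$ when $0<y<1$, and for $\Pr[Y\ge y]$ when $y>1$.

### A. Harmonic spectrum

For equally spaced levels, every probe obeys the exponential moment bounds of a normalized chi-square variable with $N$ degrees of freedom.

**Property 3 –** If $\Lambda$ has $N$ equally spaced eigenvalues, then for every probe

$$\mathbb Ee^{sY}\le(1-2s/N)^{-N/2}\quad\text{for all real }s<N/2,\tag{13}$$

$$\mathcal P(y)\le\big(y\,e^{1-y}\big)^{N/2},\tag{14}$$

$$1\le\mathbb E[1/Y]\le\frac N{N-2}\qquad(N\ge3).\tag{15}$$

We show in Appendix A that, for this spectrum,

$$\mathbb Ee^{sV}\le\mathbb Ee^{s|\xi|^2/(N-1)}\quad\text{for all real }s<N-1 .\tag{16}$$

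Since $0\le W\le2(N-1)/N$, we may apply Eq. (16) conditionally on $W$ whenever $s<N/2$. With Property 1 this gives $\mathbb Ee^{sY}\le\mathbb Ee^{sVW}\le\mathbb Ee^{sT}$, and Eq. (13) follows from Eq. (10). Markov's inequality with $s=\frac N2(1-1/y)$ yields Eq. (14). The upper bound in Eq. (15) is the integral of Eq. (13) over $s<0$, and the lower bound is Jensen's inequality. ∎

As $y\to0$, the exponent in Eq. (14) is within a factor of two of the best possible. Indeed, Eq. (12) gives $V\le12(1-P_c)$ for this spectrum, so a pure product probe has $\mathcal P(y)\ge(y/12)^{N-1}$ for $y<1$.

### B. Arbitrary spectrum

In general the role of $N$ is played by an effective number of levels, $\nu=\mathrm{Tr}\Lambda^2/w^2$, where $w$ is again the range of the spectrum.

**Property 4 –** For every probe and every spectrum,

$$\mathcal P(y)\le\exp\big[-\nu(\sqrt y-1)^2/4\big].\tag{17}$$

The proof is in Appendix B.

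### C. The spectrum that maximizes the average

With the normalization adopted in Ref. [6], the AvSk is largest when one eigenvalue has multiplicity $N-1$. By Property 2, for $N\ge3$ these are the only spectra for which a probe with positive average can have infinite mean error. Some dependence of our bounds on the spectrum is therefore unavoidable.

## V. Variance of the skew information in arbitrary dimension

### A. Closed form

Let $A'$ be a copy of $A$ and let $S$ swap the two. Define

$$M=\sum_aX_a\otimes X_a,\qquad G=\mathrm{Tr}_{A'}[MS]=\sum_aX_a^2,\qquad g=\mathrm{Tr}\,G .$$

These are explicit functions of the state. Writing $O^\circ=O-\frac{\mathbb I}N\otimes\mathrm{Tr}_AO$, the construction of Sec. II gives

$$M=\sum_{i,j}k_{ij}\,\mathrm{Tr}_B\big[(|\psi_i\rangle\langle\psi_i|)^\circ_{AB}\,(|\psi_j\rangle\langle\psi_j|)^\circ_{A'B}\big].$$

For the skew information this is simply $\mathrm{Tr}_B[(\sqrt\rho)^\circ_{AB}(\sqrt\rho)^\circ_{A'B}]$. The state enters the variance through three numbers,

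$$m_1=\frac{2(N\,\mathrm{Tr}G^2-g^2)}{N^2-4},\qquad 2m_\pm=\mathrm{Tr}[M^2(\mathbb I\pm S)]-\frac{2\,\mathrm{Tr}G^2}{N\pm2}+\frac{g^2}{(N\pm1)(N\pm2)} .\tag{18}$$

The shape of the spectrum enters only through $\beta=\beta(\Lambda)=N\,\mathrm{Tr}\Lambda^4/(\mathrm{Tr}\Lambda^2)^2-1$, by way of

$$\ell_1(\beta)=\frac{2\beta}{N^2-4},\qquad2\ell_\pm(\beta)=\frac{N\pm2}{N\pm1}\pm\frac\beta{N\pm2}.\tag{19}$$

**Property 5 –** For every probe and every spectrum,

$$\frac{\mathrm{Var}\,J}{(\mathrm{Tr}\Lambda^2)^2}=\frac{N^2\,m_1\ell_1}{4(N^2-1)}+\frac{4\,m_+\ell_+}{N^2(N-1)(N+3)}+\frac{4\,m_-\ell_-}{N^2(N+1)(N-3)} .\tag{20}$$

The last term is omitted for $N=3$, and only the middle term is kept for $N=2$. The derivation is in Appendix C.

### B. Maximum over all states

Let $\beta_{\min}$ and $\beta_{\max}$ be the extreme values of $\beta$ over nonzero traceless Hermitian operators. For even $N$, $\beta_{\min}=0$. For $N\geq4$ we will see that $\beta_{\max}=(N-2)^2/(N-1)$, and we define

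$$\eta=\frac{N^2-1}{N^4(N^2-9)}\Big(6-\frac{N^4-3N^2+6}{N^2-4}\,\beta\Big).$$

For $N=2,3$ we set $\eta=0$.

**Property 6 –** For every spectrum and every dimension of $B$,

$$\sup_\rho\mathrm{Var}\,Y=\frac2{N(N+3)}+\frac{(N+1)^2\,\beta}{N(N+2)(N+3)}+\max\{\eta,0\}\,(\beta_{\max}-\beta_{\min}).\tag{21}$$

If $\eta\le0$, pure product probes attain the supremum. This is so for the harmonic spectrum, where

$$\max_\rho\frac{\mathrm{Var}\,J}{\mathcal J^2}=\frac{2(2N-3)}{5N(N-1)} .\tag{22}$$

To see this, let $Y_X$ be $\|[X,H]\|_2^2$ divided by its mean. By Eq. (2), $Y$ is a convex combination of such variables, so $\mathrm{Var}\,Y\le\max_X\mathrm{Var}\,Y_X$. Conversely, consider product probes with $\rho_A\propto\mathbb I+\epsilon X$. By Eq. (1), their $Y$ tends to $Y_X$ uniformly as $\epsilon\to0$. The supremum is thus exactly $\max_X\mathrm{Var}\,Y_X$.

Normalize $\mathrm{Tr}X^2=1$ and let $\alpha=\beta(X)$. For $M=X\otimes X$, Eq. (18) gives $m_r=\ell_r(\alpha)$. Then $\mathrm{Var}\,Y_X$ is $(N^2-1)^2/N^2$ times the right-hand side of Eq. (20).

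For $N\ge4$ this is an affine function of $\alpha$ with slope

$$\frac{(N^2-1)\beta}{(N^2-4)^2}+\frac{(N^2-1)^2}{N^4}\sum_\pm\frac{\pm2\ell_\pm(\beta)}{(N\mp1)(N\pm2)(N\pm3)}=-\eta .$$

The number $\ell_-(\alpha)$ is a squared norm (Appendix C), so $\alpha\le(N-2)^2/(N-1)$. Equality holds when $X$ is proportional to the traceless part of a pure state. There $\ell_-(\alpha)=0$ and $\ell_+(\alpha)=N^3/[(N^2-1)(N+2)]$, and substitution gives the first two terms of Eq. (21). If $\eta>0$, the maximum moves to $\alpha=\beta_{\min}$, which adds the last term.

For $N=2$ and $N=3$, every $X$ has $\alpha=0$ and $\alpha=1/2$ respectively, and the same substitution applies.

Finally, the harmonic spectrum has $\beta=4(N^2-4)/[5(N^2-1)]$. This gives $\eta=-(4N^2-6)/(5N^4)<0$ for $N\ge4$, and Eq. (22) follows. ∎

The last term of Eq. (21) is $O(N^{-3})$. Hence, as $N\to\infty$, the relative variance vanishes uniformly over all probes if and only if $\mathrm{Tr}\Lambda^4/(\mathrm{Tr}\Lambda^2)^2\to0$.

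## VI. Variance of the skew information for a qubit

Take $N=2$ and $\Lambda=\sigma_z$, and let $\delta=\mathcal J-\min_HJ$. For the skew information, $\delta$ is the AvSk minus the LQU. The allowed region of $(\delta,\mathrm{Var}\,I)$ for two qubits was conjectured in Ref. [6] from random sampling.

**Property 7 –** For any reference system, $0\le\delta\le2/3$ and

$$\frac{\delta^2}5\le\mathrm{Var}\,J\le\begin{cases}\frac45\delta^2,&\delta\le1/6,\\[3pt]\frac1{45}\big[1+3(2\delta-\frac13)^2\big],&\delta\ge1/6 .\end{cases}\tag{23}$$

Two-qubit states attain both bounds for every such $\delta$.

Indeed, for $X_a=\vec x_a\cdot\vec\sigma$ and $H=\hat n\cdot\vec\sigma$, Eq. (2) reads $J=4\sum_a|\vec x_a\times\hat n|^2$. This quadratic form in $\hat n$ has matrix $(\mathrm{Tr}\,C)\mathbb I-C$ with $C\ge0$. Its eigenvalues $q_1\le q_2\le q_3$ therefore obey $q_3\le q_1+q_2$. Also $q_3\le1$, because $J\le\mathrm{Tr}[\rho H^2]$.

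Put $a=q_2-q_1$ and $b=q_3-q_2$. Then $b\le q_1$, so $a+2b\le q_3\le1$. Averaging over the sphere gives

$$\delta=\frac{2a+b}3,\qquad\mathrm{Var}\,J=\frac2{45}\sum_{i<j}(q_i-q_j)^2=\frac{\delta^2}5+\frac{b^2}{15}.$$

The constraints $a,b\ge0$ and $a+2b\le1$ become $0\le b\le\min\{3\delta,\frac23-\delta\}$, which is Eq. (23).

The families proposed in Ref. [6] attain the bounds. Pure states have $b=0$. The states

$$\tfrac{1-p}2|0\rangle\langle0|\otimes|0\rangle\langle0|+\tfrac{1+p}2|+\rangle\langle+|\otimes|1\rangle\langle1|$$

have $q=(\frac{1-p}2,\frac{1+p}2,1)$, so $a+2b=1$. Mixing the $p=0$ state with white noise rescales $q$ and keeps $a=0$. ∎

The second branch is printed in Ref. [6] with $\delta$ in place of $2\delta$. This appears to be a misprint, since that version fails for pure product states.

## VII. Skew information and estimation error

Consider the harmonic spectrum. The asymptotic error per repetition is $1/F$, so the cost of black-box estimation is $\mathbb E[1/F]$. For $N\ge3$, Eq. (15) and $4I\le F\le8I$ give, for every probe,

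$$\frac1{\mathbb EF}\le\mathbb E\Big[\frac1F\Big]\le\frac N{N-2}\,\frac1{\mathbb EF},\qquad\frac1{8\,\mathcal I}\le\mathbb E\Big[\frac1F\Big]\le\frac N{N-2}\,\frac1{4\,\mathcal I}.\tag{24}$$

The closed formula of Ref. [6] thus determines the true mean error up to a factor $2N/(N-2)\le6$. The condition $N\ge3$ is necessary, because by Eq. (12) a pure product qubit probe has infinite mean error.

The optimal constant in the first upper bound is, to first order,

$$\sup_\rho\ \mathbb EF\;\mathbb E[1/F]=1+\frac4{5N}+O(N^{-3/2}).\tag{25}$$

This follows from Eq. (22) and the identity $\mathbb E[1/Y]=1+\mathrm{Var}\,Y-\mathbb E[(Y-1)^3/Y]$. For $N\ge5$, Eq. (13) at $s=\pm\sqrt N$ bounds $\mathbb Ee^{\sqrt N|Y-1|}$ uniformly, so $\mathbb E(Y-1)^6=O(N^{-3})$. It also gives $\mathbb EY^{-2}\le N^2/[(N-2)(N-4)]$. The Cauchy–Schwarz inequality then bounds the remainder.

The average also provides a guarantee for individual Hamiltonians. By Eq. (14), outside a set of Hamiltonians of measure at most $\epsilon$,

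$$F\ge4I\ge\frac4e\,\epsilon^{2/N}\,\mathcal I .\tag{26}$$

Taking $\epsilon=e^{-N}$, every probe delivers a fixed fraction of its average on all but an exponentially small set of Hamiltonians, even if its LQU is zero.

Finally, a pure product probe has $\mathbb EF=4\,\mathrm{Tr}\Lambda^2/(N+1)$, while every probe has $\mathbb EF\le4\,\mathbb E\,\mathrm{Tr}[\rho H^2]=4\,\mathrm{Tr}\Lambda^2/N$. By Eq. (24), no correlations with a reference system can reduce the mean error below that of a pure product probe by more than a factor $(N+1)/(N-2)$.

## VIII. Conclusions

We have strengthened the closed formula for the average skew information to a statement about the whole distribution, valid for every bipartite probe and also for the quantum Fisher information. Relative to its own average, no probe fluctuates much more than a pure product state. For the harmonic spectrum, the average fixes both the typical performance and the mean estimation error. Discord is needed to protect against every Hamiltonian, but the set on which such protection matters is exponentially small in $N$.

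The variance bounds (21)–(23) and the coefficient $4/5$ in Eq. (25) are sharp. We do not know whether the exponent $N/2$ for the lower tail in Eq. (14) can be raised to $N-1$, nor whether pure product probes exactly maximize $\mathbb E[1/Y]$ for the harmonic spectrum. Ensembles with less symmetry than the Haar measure also remain to be studied.

## Appendix A: Pure probes and the harmonic spectrum

We prove Eq. (16). Choose unit spacing, so that $\mathrm{Tr}\Lambda^2=N(N^2-1)/12$ and $V=12|h|^2/[N(N-1)]$. For Hermitian $X$ with eigenvalues $x_i$ and complex $z$, the Harish-Chandra–Itzykson–Zuber formula [17] states that

$$\mathbb E\,e^{z\mathrm{Tr}[XH]}=\Big(\prod_{k=1}^{N-1}k!\Big)\frac{\det[e^{zx_i\lambda_j}]}{\prod_{i<j}z(x_i-x_j)(\lambda_i-\lambda_j)},$$

with coinciding eigenvalues treated by continuity. For equally spaced $\lambda_j$ the determinant is of Vandermonde type, and the formula takes the well-known product form

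$$\mathbb E\,e^{z\mathrm{Tr}[XH]}=\prod_{i<j}\frac{\sinh[z(x_i-x_j)/2]}{z(x_i-x_j)/2}.$$

Take $X=|0\rangle\langle v|+|v\rangle\langle0|$ with $v\perp|0\rangle$. Its eigenvalues are $\pm|v|$ and $N-2$ zeros. Therefore

$$\mathbb E\,e^{2iz\,\mathrm{Re}\langle v,h\rangle}=\chi(z|v|),\qquad\chi(t)=\frac{\sin t}t\Big(\frac{\sin(t/2)}{t/2}\Big)^{2N-4}.$$

Averaging over the Gaussian vector $v=\xi$ gives

$$\mathbb E\,e^{-z^2|h|^2}=\mathbb E\,\chi(z|\xi|).$$

It remains to show that this is at most $\mathbb Ee^{-Nz^2|\xi|^2/12}$ for real $z^2$. Setting $z^2=-12s/[N(N-1)]$ then gives Eq. (16).

For imaginary $z$ the bound holds pointwise, because $\sinh t/t\le e^{t^2/6}$.

For $z>0$, the variable $t=z|\xi|$ has density proportional to $t^{2N-3}e^{-t^2/z^2}$. The function

$$\omega(t)=t^{2N-3}\chi(t)=\sin t\,[2\sin(t/2)]^{2N-4}$$

is odd, $2\pi$-periodic and non-negative on $[0,\pi]$. For each integer $k\ge1$,

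$$\int_{(2k-1)\pi}^{(2k+1)\pi}\omega(t)e^{-t^2/z^2}dt=\int_0^\pi\omega(t)\Big[e^{-(2k\pi+t)^2/z^2}-e^{-(2k\pi-t)^2/z^2}\Big]dt\le0 .$$

The region $t>\pi$ thus makes a non-positive contribution to $\mathbb E\chi(t)$. On $[0,\pi]$ we have $0\le\sin t/t\le e^{-t^2/6}$, and so $\chi(t)\le e^{-Nt^2/12}$. This proves the bound.

## Appendix B: Tail bound for an arbitrary spectrum

We may take $U\in SU(N)$. With the Hilbert–Schmidt metric, the Haar measure on $SU(N)$ satisfies the logarithmic Sobolev inequality [18]

$$\mathbb E[f^2\ln f^2]-\mathbb E[f^2]\ln\mathbb E[f^2]\le\frac4N\,\mathbb E|\nabla f|^2 .$$

We combine the standard Herbst argument with a gradient bound that is uniform in the probe.

Since $(x_i-x_j)^2\le2\,\mathrm{Tr}X^2$, Eqs. (2)–(4) give, for every Hermitian $K$,

$$J(\rho,K)\le g\|K\|_2^2\le N\mathcal J\,\|K\|_2^2/\mathrm{Tr}\Lambda^2 .$$

Along a unit-speed curve in $SU(N)$ one has $\|\dot H\|_2\le w$. The Cauchy–Schwarz inequality for the quadratic form $J$ then gives $|\nabla Y|^2\le4NY/\nu$.

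Put $f=e^{sY/2}$, $\psi(s)=\ln\mathbb Ee^{sY}$ and $c=4/\nu$. The logarithmic Sobolev inequality yields $s\psi'-\psi\le cs^2\psi'$, that is, $(\psi/s)'\le c\psi'$. Integrate between $0$ and $s$, using $\psi(s)/s\to1$ at the origin. For either sign of $s<1/c$ this gives $\psi(s)\le s/(1-cs)$. Markov's inequality with $cs=1-y^{-1/2}$ gives Eq. (17).

## Appendix C: Second moment of the skew information

Let $\mathcal E$ be the real space of Hermitian operators on $AA'$ that commute with $S$ and have vanishing partial traces. It contains $M$ and $H\otimes H$, and it is the symmetric square of the adjoint representation of $SU(N)$. It splits into the following orthogonal, inequivalent, absolutely irreducible subspaces [19], where $K$ ranges over traceless Hermitian operators.

| $r$ | Elements of $\mathcal E_r$ | Dimension $d_r$ | $c_r$ |
|---|---|---|---|
| $0$ | multiples of $E_0=S-\mathbb I/N$ | $1$ | $N$ |
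| $1$ | $E_K=(K\otimes\mathbb I+\mathbb I\otimes K)(S-2\mathbb I/N)$ | $N^2-1$ | $N/2$ |
| $\pm$ | $E\in\mathcal E$ with $ES=\pm E$ | $N^2(N\mp1)(N\pm3)/4$ | $\mp1$ |

The space $\mathcal E_-$ is absent for $N\le3$, and $\mathcal E_1$ is absent for $N=2$.

For $E\in\mathcal E$ and traceless $H$, define

$$G_E=\mathrm{Tr}_{A'}[ES],\qquad Q_E(H)=\mathrm{Tr}[G_EH^2]-\mathrm{Tr}[ES(H\otimes H)] .$$

Eq. (2) says that $J=Q_M(H)$. On $\mathcal E_r$ we have $Q_E(H)=c_r\mathrm{Tr}[E(H\otimes H)]$, as one checks case by case:

- For $E_0$: $G_E=(N-1/N)\mathbb I$, $Q_E=N\,\mathrm{Tr}H^2$ and $\mathrm{Tr}[E(H\otimes H)]=\mathrm{Tr}H^2$.
- For $E_K$: $G_E=(N-4/N)K$, $Q_E=N\,\mathrm{Tr}[KH^2]$ and $\mathrm{Tr}[E(H\otimes H)]=2\,\mathrm{Tr}[KH^2]$.
- On $\mathcal E_\pm$: $G_E=0$ and $ES=\pm E$.

If $M_r$ is the component of $M$ in $\mathcal E_r$, then $J=\sum_rc_r\mathrm{Tr}[M_r(H\otimes H)]$. Schur orthogonality gives

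$$\mathrm{Var}\,J=\sum_{r\ne0}\frac{c_r^2}{d_r}\,\|M_r\|_2^2\,\|(\Lambda\otimes\Lambda)_r\|_2^2 .\tag{C1}$$

It remains to compute $m_r=\|M_r\|_2^2$. From $\mathrm{Tr}[ME_0]=g$ and $\|E_0\|_2^2=N^2-1$ we get $m_0=g^2/(N^2-1)$. From $\mathrm{Tr}[ME_K]=2\,\mathrm{Tr}[GK]$ and $\|E_K\|_2^2=2(N-4/N)\mathrm{Tr}K^2$ we get $m_1$ as in Eq. (18). The last two norms are fixed by

$$\sum_rm_r=\mathrm{Tr}M^2,\qquad\sum_rc_rm_r=\sum_aQ_M(X_a)=\mathrm{Tr}G^2-\mathrm{Tr}[M^2S].$$

Solving these equations gives $m_\pm$ as in Eq. (18). The same formulas applied to $\Lambda\otimes\Lambda$ give $\|(\Lambda\otimes\Lambda)_r\|_2^2=(\mathrm{Tr}\Lambda^2)^2\ell_r(\beta)$. Substitution in Eq. (C1) proves Eq. (20).
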